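\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\cala{{\cal A}}
\def\calb{{\cal B}}
\def\calc{{\cal C}}
\def\Hom{\mathrm{Hom}}
\def\Ker{\mathrm{Ker}}
\def\im{\mathrm{Im}}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newtheorem{proposition}{PROPOSITION}

\begin{document}

\begin{center}
{\large\bf THE KOSZUL $N$-COMPLEX AND ITS CONTRACTIONS:\\ A SHORT PROOF}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Berger, Dubois-Violette and Wambst attached a Koszul $N$-complex to every algebra $T(E)/(R)$ with $R\subset E^{\otimes N}$. They proved that for $N\geq 3$ only one of its contractions can be exact in degree 1, unless $R=0$ or $R=E^{\otimes N}$. We give a short self-contained proof. It treats all the contractions at once and uses no reduction operators, no ordered bases and no dimension count.
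\end{abstract}

\section{Introduction and Preliminaries}

The purpose of this note is to simplify the proof of the main result of \cite{BDW}, by which we mean the following two assertions. First, the Koszul complexes of quadratic algebras extend, as $N$-complexes, to the algebras $T(E)/(R)$ with $R\subset E^{\otimes N}$ (Theorem 1 below). Second, if $N\geq 3$ and $0\neq R\neq E^{\otimes N}$, the Koszul $N$-complex is not acyclic even after its total degrees $<N-1$ are discarded, and the complex introduced by Berger \cite{B} is its only contraction which is exact in degree 1 (Theorem 2 below). The work lies in the second assertion, which we shall deduce from the next lemma.

All vector spaces are over a field $\mathbb K$. The product of the tensor algebra $T(E)$ is written by juxtaposition, so that $E^n=E^{\otimes n}$, $RE^s=R\otimes E^{\otimes s}$ and $x^s=x^{\otimes s}$.

\begin{lemma}
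Let $E$ be any vector space and let $R$ be a subspace of $E^N$ such that $RE^s\subset E^sR$ for some $s\geq 1$. Then $R=0$ or $R=E^N$.
\end{lemma}

\noindent\underbar{Proof}. Applying the inclusion $N$ times gives $RE^{sN}\subset E^{sN}R$. Suppose that $R$ contains some $x\neq 0$, and let $y\in E^N$. Then
\[
x^sy=x\,(x^{s-1}y)\in RE^{sN}\subset E^{sN}R,
\]
so $x^s\otimes (y+R)=0$ in $E^{sN}\otimes (E^N/R)$. Since $x^s\neq 0$, we get $y\in R$.~$\square$\\

The only earlier proof of Theorem 2 known to us is the original one \cite[Propositions 2 and 4, Corollary 1, Lemma 3]{BDW}; the later accounts \cite{CDV}, \cite{DV}, \cite{KVdB} refer to it. That proof computes the low-degree part of the contractions in two separate cases, and uses finite dimensionality to reach an equality $RE^s=E^sR$. It then orders a basis of $E$ and calls on Berger's reduction operators, through their existence, their uniqueness and their behaviour under tensor products, in order to replace $R$ by a space spanned by words. Finally it shifts these words repeatedly.

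Two ideas are taken from that proof: the comparison of $RE^s$ with $E^sR$ in low total degree, and the repeated shift. Our observation is that the shift can be applied to the subspace $R$ itself and then tested on the tensor $x^sy$. The passage to words, which was the one step relying on an outside theory, thus disappears. Since an inclusion now suffices, the dimension count disappears too. No kernel has to be determined, and a single computation covers every contraction.

We claim no novelty for the other ingredients, which are proved here for completeness. The formula for the differential in Theorem 1 is one of the three descriptions given in \cite{BDW}, and the direct verification of $d^N=0$ can be found in \cite[\S 3.2]{DV}. The arguments of the appendix go back to Manin \cite{M} for $N=2$. Let us also mention that Theorem 2 is really a statement about the beginning of the contractions. Kriegk and Van den Bergh \cite{KVdB} observe that, for a distributive algebra satisfying Berger's extra condition, all of them are exact outside their initial degrees.\\

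Section 2 constructs the $N$-complexes. Section 3 proves the theorem on acyclicity. The appendix, on which nothing else depends, verifies the categorical statements which are Theorems 1--3 of \cite{BDW}.\\

As for notation, a chain $N$-complex is a graded space $K=\oplus_kK_k$ with a map $d$ of degree $-1$ such that $d^N=0$. It is called {\sl acyclic} when all the spaces
\[
{}_qH_k(K)=\Ker(d^q:K_k\rightarrow K_{k-q})/\im(d^{N-q}:K_{k-q+N}\rightarrow K_k),
\]
with $1\leq q\leq N-1$ and $k\in\mathbb Z$, are zero.

\section{The $N$-complexes of a morphism}

Fix $N\geq 2$. For $E$ finite-dimensional and $R$ a subspace of $E^N$, the graded algebra $\cala=A(E,R)=T(E)/(R)$ is called {\sl $N$-homogeneous}, and $\cala^!=A(E^\ast,R^\perp)$ is its {\sl dual}. A {\sl morphism} $A(E,R)\rightarrow A(E',R')$ is a linear map $f:E\rightarrow E'$ whose $N$-th tensor power sends $R$ into $R'$. Put
\begin{equation}
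W_m=E^m\quad (0\leq m<N),\qquad W_m=\bigcap_{i+j=m-N}E^iRE^j\quad (m\geq N).
\label{W}
\end{equation}
This is the annihilator of the degree $m$ part of the ideal $(R^\perp)$, so $W_m=(\cala^!_m)^\ast$. Omitting terms from the intersection gives
\begin{equation}
W_m\subset EW_{m-1},\qquad W_m\subset RE^{m-N},\qquad W_m\subset E^{m-N}R,
\label{incl}
\end{equation}
the first inclusion for $m\geq 1$ and the other two for $m\geq N$.

\begin{theorem}
Let $f$ be a morphism from $\calb=A(E,R)$ to $\calc=A(E',R')$.\\
$(i)$ The maps
\[
d(c\otimes v_1v_2\cdots v_m)=cf(v_1)\otimes v_2\cdots v_m\qquad (c\in\calc,\ v_i\in E)
\]
make $K(f)=\oplus_{m\geq 0}\,\calc\otimes W_m$ a chain $N$-complex of left $\calc$-modules.\\
$(ii)$ Let $(e_i)$ and $(\theta^i)$ be dual bases of $E$ and $E^\ast$. Left multiplication by $\xi_f=\sum_i\theta^i\otimes f(e_i)$ makes $L(f)=\calb^!\otimes\calc$ a cochain $N$-complex of right $\calc$-modules. The functor $\Hom_\calc(-,\calc)$, applied degreewise, exchanges $K(f)$ and $L(f)$.
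\end{theorem}

\noindent\underbar{Proof}. $(i)$ By the first inclusion of (\ref{incl}), $d$ maps $\calc\otimes W_m$ into $\calc\otimes W_{m-1}$; it is zero for $m=0$. For $x\in R$ and $w\in E^{m-N}$ we have $d^N(c\otimes xw)=c\,f^{\otimes N}(x)\otimes w=0$, because $R'$ vanishes in $\calc$. The second inclusion now gives $d^N=0$.

$(ii)$ Identify $\calb^!_m\otimes\calc=W_m^\ast\otimes\calc$ with $\Hom_\calc(\calc\otimes W_m,\calc)$. Let $\varphi$ be in this space, and write $w\in W_{m+1}$ as $\sum_ie_iw_i$ with $w_i\in W_m$. Then
\[
(\xi_f\varphi)(1\otimes w)=\sum_if(e_i)\,\varphi(1\otimes w_i)=\varphi(d(1\otimes w)).
\]
So multiplication by $\xi_f$ is the transpose of $d$, and its $N$-th power is zero. The modules $\calc\otimes W_m$ are free of finite rank, hence dualizing again returns $K(f)$.~$\square$\\

For $N=2$ these are the Koszul complexes of \cite{M}. When $f$ is the identity of $\cala$ we write $K(\cala)$ for $K(f)$ and $K_m$ for $\cala\otimes W_m$. Since $d$ preserves the total degree, $K(\cala)$ is the direct sum of the $N$-complexes $K(\cala)^n=\oplus_m\,\cala_{n-m}\otimes W_m$.

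\section{Contractions and acyclicity}

For $0\leq r<p\leq N-1$, the {\sl contraction} $C_{p,r}$ of $K(\cala)$ is the complex
\[
\cdots\stackrel{d^p}{\longrightarrow}K_{N+m}\stackrel{d^{N-p}}{\longrightarrow}K_{N+r}\stackrel{d^p}{\longrightarrow}K_m\stackrel{d^{N-p}}{\longrightarrow}K_r\longrightarrow 0,\qquad m=N-p+r,
\]
with $K_r$ in degree 0 and $K_m$ in degree 1. Note that $r<m<N$, and that $m=1$ only for $C_{N-1,0}$, which is the Koszul complex of \cite{B}.

\begin{proposition}
Let $\max(1,r)\leq s<m$. If the part of $C_{p,r}$ of total degree $N+s$ is exact in degree $1$, then $R=0$ or $R=E^N$.
\end{proposition}

\noindent\underbar{Proof}. The sequence assumed to be exact is
\[
\cala_{s-r}\otimes W_{N+r}\longrightarrow \cala_{N+s-m}\otimes W_m\longrightarrow\cala_{N+s-r}\otimes W_r .
\]
Both indices of the middle term are less than $N$, so this term is $E^{N+s}$. The right arrow reduces the first $N+s-r\geq N$ factors modulo $(R)$, so it kills $RE^s$. The image of the left arrow is $E^{s-r}W_{N+r}$, which lies in $E^sR$ by (\ref{incl}). Hence $RE^s\subset E^sR$, and Lemma 1 applies.~$\square$

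\begin{theorem}
For an $N$-homogeneous algebra $\cala=A(E,R)$ with $N\geq 3$, the following conditions are equivalent.\\
$(a)$ $R=0$ or $R=E^N$.\\
$(b)$ $K(\cala)^n$ is acyclic for every $n\geq N-1$.\\
$(c)$ The sequence $\cala_1\otimes W_N\stackrel{d}{\longrightarrow}\cala_2\otimes W_{N-1}\stackrel{d^{N-1}}{\longrightarrow}\cala_{N+1}$ is exact.\\
$(d)$ Every $C_{p,r}$ is exact in all positive degrees.\\
$(e)$ Some $C_{p,r}$ with $(p,r)\neq(N-1,0)$ is exact in degree $1$.
\end{theorem}

\noindent\underbar{Proof}. Condition $(c)$ is a special case of $(b)$, and $(d)$ implies $(e)$ because $(1,0)\neq(N-1,0)$. Proposition 1 gives $(e)\Rightarrow(a)$ on taking $s=m-1$, which is allowed since $m\geq 2$ and $m>r$. It gives $(c)\Rightarrow(a)$ on taking $(p,r)=(1,0)$ and $s=1$.

It remains to derive $(b)$ and $(d)$ from $(a)$. Under $(a)$, the $N$-complex $K(\cala)^n$ consists of copies of $E^n$, joined by identity maps and placed in the degrees of an interval $J$ of integers, namely
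\[
J=[0,\min(n,N-1)]\ \mbox{ if } R=0,\qquad J=[\max(0,n-N+1),n]\ \mbox{ if } R=E^N.
\]
Suppose that ${}_qH_k(K(\cala)^n)\neq 0$. Then $k\in J$, while $k-q\notin J$ (or else $d^q$ is injective) and $k-q+N\notin J$ (or else $d^{N-q}$ is surjective). So $J$ has fewer than $N$ elements, that is $n<N-1$, and this proves $(b)$. Moreover $J=[0,n]$, so $k-q<0$. This proves $(d)$, because the homology of $C_{p,r}$ in any positive degree is a space ${}_qH_k(K(\cala))$ with $k-q\geq r\geq 0$.~$\square$\\

In the numbering of \cite{BDW}, $(a)\Leftrightarrow(c)$ is Proposition 2, $(a)\Leftrightarrow(b)$ is Corollary 1, $(e)\Rightarrow(a)$ is Proposition 4, and $(a)\Rightarrow(d)$ is the converse stated after it. With $W_m$ defined by (\ref{W}), Theorem 2 and its proof remain valid when $E$ is infinite-dimensional.\\

\noindent\underbar{Remark}. The choice $s=m-1$ shows why there is exactly one exceptional contraction. For $1\leq m<N$, one has inside $\cala_{N-1}\otimes W_m=E^{N+m-1}$
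\[
\Ker(d)=RE^{m-1},\qquad \im(d^{N-m})=E^{m-1}R.
\]
For $m=1$ both spaces are $R$. For $m\geq 2$ and $0\neq R\neq E^N$, Lemma 1 provides a tensor lying in the first space and not in the second. This one tensor has a nonzero class in ${}_qH_m(K(\cala))$ for every $q$ with $1\leq q\leq m$.

\section{Appendix: the categorical statements}

Let $\cala=A(E,R)$, $\calb=A(E',R')$ and $\calc=A(E'',R'')$ be $N$-homogeneous. Identify $(E\otimes E')^N$ with $E^N\otimes E'^N$ by sorting the factors, and set
\[
\cala\bullet\calb=A(E\otimes E',\,R\otimes R'),\qquad
\cala\circ\calb=A(E\otimes E',\,R\otimes E'^N+E^N\otimes R').
\]
Taking annihilators gives $(\cala\circ\calb)^!=\cala^!\bullet\calb^!$. For dual bases $(e_i)$ and $(\theta^i)$ of $E$ and $E^\ast$, put $z_i^j=\theta^j\otimes e_i$.

\begin{theorem}
$(i)$ The $N$-homogeneous algebras form a tensor category for $\bullet$, with unit $A(\mathbb K,\mathbb K)=\mathbb K[d]/(d^N)$, and also for $\circ$, with unit $A(\mathbb K,0)=\mathbb K[t]$.\\
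$(ii)$ The natural bijection $\Hom_{\mathbb K}(E\otimes E',E'')=\Hom_{\mathbb K}(E,E'^\ast\otimes E'')$ restricts to a natural bijection $\Hom(\cala\bullet\calb,\calc)=\Hom(\cala,\calb^!\circ\calc)$.\\
$(iii)$ The formulas
\[
\Delta(z_i^j)=\sum_kz_i^k\otimes z_k^j,\qquad\varepsilon(z_i^j)=\theta^j(e_i),\qquad\delta(e_i)=\sum_kz_i^k\otimes e_k
\]
define algebra homomorphisms which make $\mathbf{end}(\cala)=\cala^!\bullet\cala$ a bialgebra and $\cala$ a left comodule over it.
\end{theorem}

\noindent\underbar{Proof}. $(i)$ The product $\bullet$ is the ordinary tensor product both on generators and on relations. So the associativity, commutativity and unit isomorphisms of vector spaces are isomorphisms for $\bullet$. Their naturality and coherence are identities between linear maps on generators, and are therefore inherited. The duality $\cala\mapsto\cala^!$, which transposes morphisms, carries this structure over to $\circ$.

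$(ii)$ Two corresponding linear maps define the same linear form $g$ on $E\otimes E'\otimes E''^\ast$. The relation space of $\calc$ is the annihilator of $R''^\perp$, and that of $\calb^!\circ\calc$ is the annihilator of $R'\otimes R''^\perp$. So each of the two maps is a morphism exactly when $g^{\otimes N}$ vanishes on $R\otimes R'\otimes R''^\perp$.

$(iii)$ Extend the formulas multiplicatively to the tensor algebras. For $\omega\in (E^\ast)^N$ and $x\in E^N$, let $[\omega,x]$ denote $\omega\otimes x$ viewed in $(E^\ast\otimes E)^N$. Then
\[
\Delta[\omega,x]=\sum_a[\tau^a,x]\otimes[\omega,t_a],\quad
\varepsilon[\omega,x]=\omega(x),\quad
\delta(x)=\sum_a[\tau^a,x]\otimes t_a,
\]
where $(t_a)$ is the basis of words of $E^N$ and $(\tau^a)$ is the dual basis. As $\sum_a\tau^a\otimes t_a$ is independent of the basis, we may take instead a basis of $E^N$ which extends one of $R$. For each $a$ we then have $t_a\in R$ or $\tau^a\in R^\perp$. Hence, for $x\in R$ and $\omega\in R^\perp$, every term on the right-hand sides vanishes in the quotient algebras, and the three homomorphisms descend. The coassociativity and counit identities for $\Delta$ and $\delta$ compare algebra homomorphisms, so it suffices to check them on generators, where they are immediate from the formulas.~$\square$

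\end{document}
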